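\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\Cf}{{\mathcal{C}}}
\newcommand{\Ob}{{\mathcal{O}}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\DeclareMathOperator{\Grp}{Grp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\title{Hyperbolicity and automaticity in cancellative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how much of the implication ``hyperbolic implies automatic'' passes from groups to cancellative monoids. Every cancellative word-hyperbolic monoid has regular normal forms and is asynchronously bi-automatic. However, there is a finitely presented word-hyperbolic monoid which embeds in a small-cancellation group and is not automatic. This answers a question of Brough, Cain and Pfeiffer. Moreover, no algorithm decides which finitely presented cancellative word-hyperbolic monoids are automatic.
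\end{abstract}

\section{Introduction}

Hyperbolic groups are automatic \cite{EPS92}. Both notions have been carried over to semigroups \cite{CRRT01,DG04}, and there the implication fails. A word-hyperbolic monoid need not be even asynchronously automatic \cite[Example 7.7]{HKOT02}, and it may have no regular set of normal forms \cite{CM12}.

One may hope that the implication is restored for semigroups which are close to groups. Small-overlap theory gives some evidence for this. Weiss \cite{Wei09} proved automaticity under hyperbolic-like small-overlap conditions which force the semigroup to embed in a group, and Kambites \cite{Kam09} proved that $C(4)$ monoids are word-hyperbolic and asynchronously automatic. Later, Brough, Cain and Pfeiffer \cite[Section 4]{BCP19} asked whether a cancellative semigroup must be automatic if its word problem is context-free, a property which is stronger than word-hyperbolicity. In this work we drop all assumptions on the presentation and settle the matter for cancellative monoids.

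We recall the terms needed for the statement. Let $S$ be a monoid generated by a finite set $X$, and write $W^r$ for the reverse of a word $W$. A \emph{word-hyperbolic structure} is a regular language $L\subseteq X^*$ which maps onto $S$ and for which the language
\[
\{\,U\#V\#W^r \mid U,V,W\in L,\ UV=_S W\,\}
\]
is context-free. The monoid is \emph{word-hyperbolic} if it has such a structure. For groups this is the usual hyperbolicity \cite{Gil02,DG04}. We say that $S$ has \emph{rational word problem} if the relation $\{(U,W)\mid U=_SW\}$ on $X^*$ is accepted by a finite two-tape automaton. In that case the language $\{U\#W^r\mid U=_SW\}$ is context-free and $X^*$ is a word-hyperbolic structure. The \emph{co-presented group} of a presentation is the group with the same generators and relations.

\begin{theorem}[Main Theorem]\label{thm:main}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item Every cancellative word-hyperbolic monoid has a regular language of unique representatives which is both a word-hyperbolic structure and an asynchronous bi-automatic structure.
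\item There is a finitely presented monoid $S$ such that $S$ has rational word problem, $S$ embeds in its co-presented group, this group is a $C'(1/6)$ group, and $S$ is not automatic.
\item No algorithm decides, given a finite presentation of a cancellative monoid with rational word problem, whether the monoid is automatic.
\end{enumerate}
\end{theorem}

Duncan and Gilman \cite{DG04} asked whether a word-hyperbolic structure can always be chosen with unique representatives. The answer is negative in general \cite{CM12}, and part (1) shows that it is positive for cancellative monoids. Part (2) gives a negative answer to the question of \cite{BCP19}. In this example the monoid and the ambient group are both hyperbolic, so the small-overlap assumptions of \cite{Wei09} cannot be replaced by hyperbolicity and embeddability. By part (3), no checkable condition on presentations singles out the automatic monoids among the cancellative word-hyperbolic ones.

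What goes wrong in our examples is the control of length. The next theorem gives two situations in which length is under control.

\begin{theorem}\label{thm:sync}
A finitely generated monoid $S$ is bi-automatic in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $S$ is cancellative and word-hyperbolic, and there is a homomorphism $\omega\colon S\to(\mathbb N,+)$ which vanishes only at the identity. (Such an $\omega$ exists if the defining relations preserve length.)
\item $S$ is a submonoid of a hyperbolic group $G$, and the word length in $S$ is at most a constant multiple of the word length in $G$.
\end{enumerate}
\end{theorem}

The monoids which we use for part (3) are cancellative, but we do not claim that they embed in groups. This leaves the following open.

\begin{question}
Is automaticity decidable for finitely presented word-hyperbolic monoids which are known to embed in a group?
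\end{question}

Section \ref{sec:prelim} fixes notation and gives two lemmas on lengths. In Section \ref{sec:async} we prove part (1) of the main theorem, and in Section \ref{sec:sync} we prove Theorem \ref{thm:sync}. Section \ref{sec:example} contains the example of part (2), and Section \ref{sec:undec} contains the proof of part (3).

\section{Preliminaries}\label{sec:prelim}

All semigroups below are finitely generated monoids. A generating set may contain a letter which represents the identity. The empty word is $\eps$, the length of a word $W$ is $|W|$, and $U=_SW$ means that $U$ and $W$ represent the same element of $S$. For $s\in S$ we denote by $|s|_X$ the least length of a word over $X$ which represents $s$. We denote by $\dist$ the path metric of the right Cayley graph of $S$ over $X$ with the directions of the edges ignored.

A relation between words is \emph{rational} if it is accepted by a non-deterministic finite automaton whose transitions are labelled by pairs of words. We use the following standard facts freely; see \cite{Ber79}. Rational relations are closed under finite union, concatenation, star, inversion, composition, reversal of both components, and restriction of the components to regular languages. The image of a regular language under a rational relation is regular, and the image of a context-free language is context-free.

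A relation is \emph{synchronous} if it is accepted by an automaton which reads the two words at the same speed, the shorter word being padded at its end. Synchronous relations are rational.

\begin{definition}
Let $L\subseteq X^*$ be a regular language which maps onto $S$. For $x\in X\cup\{\eps\}$ the \emph{right} and \emph{left multipliers} of $L$ are
\[
\{(U,W)\in L\times L\mid Ux=_SW\}\quad\text{and}\quad\{(U,W)\in L\times L\mid xU=_SW\}.
\]
We call $L$ an \emph{automatic structure} if the right multipliers are synchronous, and a \emph{bi-automatic structure} if all the multipliers are synchronous. The \emph{asynchronous} versions are obtained by requiring only that the multipliers be rational. A monoid is \emph{automatic} if it has an automatic structure over some finite generating set, and similarly for the other notions.
\end{definition}

To prove automaticity we use the following theorem of Frougny and Sakarovitch.

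\begin{lemma}[\cite{FS93}]\label{lem:FS}
If $R$ is a rational relation and $\bigl||U|-|W|\bigr|$ is bounded over all $(U,W)\in R$, then $R$ is synchronous.
\end{lemma}

To disprove automaticity we use the following consequence of the usual pumping argument.

\begin{lemma}\label{lem:length}
Let $S$ be a right cancellative automatic monoid and let $X$ be any finite generating set. Then there is a constant $K$ such that $|s|_X\le K(\dist(1,s)+1)$ for all $s\in S$.
\end{lemma}
\begin{proof}
Let $L\subseteq Z^*$ be an automatic structure, and let $n$ bound the number of states in the automata of its right multipliers. Denote by $\ell(s)$ the least length of a word of $L$ which represents $s$. Let $z\in Z$, and let $U,W\in L$ be shortest representatives of $s$ and $sz$.

If $|W|>|U|+n$, then the automaton passes through a cycle after $U$ is exhausted. Removing the cycle gives a shorter representative of $sz$ in $L$, which is impossible. If $|U|>|W|+n$, then in the same way we find a shorter $U'\in L$ with $U'z=_SW$. By cancellation $U'$ represents $s$, which is again impossible. Hence $|\ell(sz)-\ell(s)|\le n$.

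Each letter of $X$ is a product of letters of $Z$, so $\ell$ changes by a bounded amount along each edge of the Cayley graph over $X$. Each letter of $Z$ is a product of letters of $X$, so $|s|_X$ is at most a constant multiple of $\ell(s)$. The lemma follows.
\end{proof}

\section{Asynchronous Structures in Cancellative Monoids}\label{sec:async}

In this section we prove part (1) of Theorem \ref{thm:main}. Fix a cancellative monoid $S$ and a word-hyperbolic structure $L\subseteq X^*$. We shrink $L$ three times. The first step reads geometric information from derivation trees, an idea which goes back to Gilman \cite{Gil02}. The last step takes lexicographically least representatives, as Johnson \cite{Joh86} did for deterministic rational equivalences; here cancellation takes the place of determinism.

\begin{lemma}\label{lem:L1}
There is a regular language $L_1\subseteq L$ which maps onto $S$ and all of whose multipliers are rational.
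\end{lemma}
\begin{proof}
For $x\in X\cup\{\eps\}$ consider the languages
\[
\{U\#W^r\mid U,W\in L,\ Ux=_SW\},\qquad \{U\#W^r\mid U,W\in L,\ xU=_SW\}.
\]
They are context-free: in the language which defines word-hyperbolicity, fix the second or the first word to be a chosen representative of $x$, and then erase it together with one $\#$. For each of these finitely many languages take a grammar in Chomsky normal form in which every non-terminal occurs in the derivation of some word. Every word of the language contains exactly one $\#$. So a non-terminal is either \emph{central}, meaning that all the words it derives contain $\#$, or \emph{lateral}, meaning that none of them does. Choose $N\ge1$ such that every non-terminal of every grammar derives a word of length at most $N$.

Call $U\in L$ \emph{reducible} if $U=U_1YU_2$ with $|Y|\le 2N$, and there is a word $Y'$ such that
\[
|Y'|<|Y|,\qquad Y'=_SY,\qquad U_1Y'U_2\in L .
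\]
Only finitely many pairs $(Y,Y')$ are involved, so the reducible words form a regular language. Let $L_1$ be its complement in $L$. A shortest representative in $L$ of any element lies in $L_1$, so $L_1$ maps onto $S$.

Consider a derivation tree of $U\#W^r$ in one of the grammars, where $U,W\in L_1$. We claim that the word below each lateral node has length at most $N$. Otherwise, take a lowest lateral node whose word $Y$ is longer than $N$. Its two children are lateral, so $|Y|\le2N$. Replace the subtree at this node by one which derives a word $Y'$ of length at most $N$.

Suppose that $Y$ lies to the left of $\#$, so that $U=U_1YU_2$. The new tree shows that $U'=U_1Y'U_2$ belongs to $L$, and that $U'x=_SUx$ or $xU'=_SxU$, according to the grammar. Cancelling on both sides gives $Y'=_SY$. Thus $U$ is reducible, a contradiction. If $Y$ lies to the right of $\#$, the same argument applied to $Y^r$ shows that $W$ is reducible. This proves the claim.

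We now build a two-tape automaton from the grammar. Its states are the central non-terminals, the initial state is the start symbol, and $A$ is final if $A\to\#$ is a production. A production $A\to BC$ with $A$ central gives the following transitions:
\begin{enumerate}
\item if $B$ is lateral, a transition from $A$ to $C$ labelled $(Y,\eps)$ for each $Y$ derived from $B$ with $|Y|\le N$;
\item if $C$ is lateral, a transition from $A$ to $B$ labelled $(\eps,Y^r)$ for each $Y$ derived from $C$ with $|Y|\le N$.
\end{enumerate}
If $(U,W)$ is accepted, then the grammar generates $U\#W^r$. By the claim, the converse holds when $U,W\in L_1$. So the restriction of the accepted relation to $L_1\times L_1$ is the corresponding multiplier of $L_1$.
\end{proof}

Let $E=\{(U,W)\in L_1\times L_1\mid U=_SW\}$. This relation is rational by Lemma \ref{lem:L1}.

\begin{lemma}\label{lem:L2}
There is a regular language $L_2\subseteq L_1$ which maps onto $S$ and contains only finitely many representatives of each element.
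\end{lemma}
\begin{proof}
Take an automaton for $E$ in which every transition reads exactly one letter from exactly one tape, and let $n$ be its number of states. Let $B$ be the set of first components of those accepting paths which contain $n$ consecutive transitions reading the first tape. This set is regular. Put $L_2=L_1\setminus B$.

If $U\in B$, then the $n$ transitions contain a cycle. Removing it gives a shorter word of $L_1$ which represents the same element. Hence $L_2$ maps onto $S$. If $U,W\in L_2$ and $U=_SW$, then any accepting path for $(U,W)$ shows that $|U|\le(n-1)(|W|+1)$. So each $W$ has only finitely many such $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Order $X$, and order $X^*$ as in a dictionary, so that a proper prefix of a word precedes the word. Let $L_3$ consist of the least representative in $L_2$ of each element of $S$. These exist by Lemma \ref{lem:L2}. We show that $L_2\setminus L_3$ is regular.

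Write $W'\ll U'$ if $U'\ne\eps$ and either $W'=\eps$ or the first letter of $W'$ precedes the first letter of $U'$. A word lies in $L_2\setminus L_3$ exactly when it can be written as $PU'$ so that, for some $W'\ll U'$,
\begin{equation}\label{eq:lex}
PU'\in L_2,\qquad PW'\in L_2,\qquad PU'=_SPW'.
\end{equation}
By left cancellation the last condition says that $U'=_SW'$. Hence \eqref{eq:lex} depends on $P$ only through the state which $P$ reaches in a deterministic automaton for $L_2$.

For each reachable state $p$, let $A_p$ be the regular set of words which reach $p$, and fix $P_p\in A_p$. Let $D_p$ be the set of words $U'$ for which there is $W'\ll U'$ with
\[
(P_pU',P_pW')\in E\cap(L_2\times L_2).
\]
Deleting a fixed prefix and restricting first letters preserve rationality. So $D_p$ is the domain of a rational relation, and it is regular. Therefore $L_2\setminus L_3=\bigcup_pA_pD_p$ is regular, and so is $L_3$.

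The multipliers of $L_3$ are restrictions of those of $L_1$, so they are rational. Finally, $L_3$ is a word-hyperbolic structure because the intersection of a context-free language with the regular language $L_3\#L_3\#L_3^r$ is context-free.
\end{proof}

\section{Two Cases of Synchronization}\label{sec:sync}

\begin{proof}[Proof of Theorem \ref{thm:sync}(a)]
Let $L_3\subseteq X^*$ be as in Section \ref{sec:async}. Add a letter $\mathbf 1$ which represents the identity. Define a homomorphism $h$ of free monoids by $h(x)=x\mathbf 1^{\omega(x)-1}$ if $\omega(x)>0$, and $h(x)=\eps$ otherwise. Then $h(U)=_SU$ and $|h(U)|=\omega(U)$ for all $U$. The language $h(L_3)$ is regular and maps onto $S$. Its multipliers are images of those of $L_3$, so they are rational, and they have bounded length difference. Now apply Lemma \ref{lem:FS}.
\end{proof}

For part (b) we follow a shortest positive word at the pace of a geodesic of the group. The use of the metric of an ambient group, and of an enlarged generating set, is as in \cite{Wei09}. We need three standard properties of a hyperbolic group \cite{BH99,EPS92}. Quasi-geodesics lie at bounded Hausdorff distance from geodesics with the same endpoints. The geodesic words form a regular language. Geodesics with nearby initial points and nearby terminal points fellow-travel synchronously.

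\begin{proof}[Proof of Theorem \ref{thm:sync}(b)]
Let $X$ generate $S$, let $Y\supseteq X$ be a finite symmetric generating set of $G$, and let $d_G$ be the word metric. Choose an integer $\lambda\ge1$ with $|s|_X\le\lambda\, d_G(1,s)$ for all $s\in S$.

Given $s\in S$, let $p_0,\dots,p_m$ be the vertices along a shortest word over $X$ for $s$, and let $g_0,\dots,g_n$ be a geodesic of $G$ from $1$ to $s$. Subwords of shortest words are shortest, so
\[
d_G(p_j,p_{j'})\le|j-j'|\le\lambda\, d_G(p_j,p_{j'}).
\]
Hence there are an integer $D$, independent of $s$, and indices $k(i)$ such that $d_G(p_{k(i)},g_i)\le D$, $k(0)=0$ and $k(n)=m$. With $K=\lambda(2D+1)$ we have $|k(i+1)-k(i)|\le K$. Put $j(i)=\max_{i'\le i}k(i')$. Then $0\le j(i+1)-j(i)\le K$.

Fix $i$. Take $i'\le i$ with $k(i')=j(i)$, and take the least $i''\ge i$ with $k(i'')\ge j(i)$. Then $k(i'')\le j(i)+K$, so $i''-i'=d_G(g_{i'},g_{i''})\le2D+K$. It follows that
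\begin{equation}\label{eq:pace}
d_G(p_{j(i)},g_i)\le3D+K .
\end{equation}

Let $Z$ have one letter for each $z\in S$ with $|z|_X\le K$. Let $L$ be the set of words over $Z$ which $(3D+K)$-fellow-travel a geodesic word over $Y$ of the same length and the same value in $G$. An automaton can guess the geodesic and keep track of the bounded difference between the two paths, so $L$ is regular. By \eqref{eq:pace}, the word with vertices $p_{j(0)},\dots,p_{j(n)}$ lies in $L$. Thus $L$ maps onto $S$.

Suppose that $U,W\in L$ and that $Uz=_SW$ or $zU=_SW$, where $z\in Z\cup\{\eps\}$. In the second case we start the path of $U$ at $z$. The two accompanying geodesics fellow-travel with a uniform constant, and hence so do $U$ and $W$. The automaton which keeps track of their difference in $G$ shows that the multipliers are synchronous.
\end{proof}

\section{Example of a Non-automatic Embeddable Monoid}\label{sec:example}

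In this section we prove part (2) of Theorem \ref{thm:main}. The idea is as follows. In the group there are letters $b_1,b_2$ which move from right to left through a word. On the way they stretch the word, and at the end they are absorbed by a counter. The monoid does not contain $b_j$. It contains only $b_jd$ and $d$, where $d$ is a barrier which a second letter $b_k$ cannot cross. As a result each part of a word is stretched at most once, and the word problem is rational. In the undirected Cayley graph, however, we may multiply by $b_jd$ and then divide by $d$, and this can be repeated.

\subsection{The group}

The group is an iterated HNN extension of a free group, of the kind used in \cite{BBD07}, with long words chosen as in Rips' construction \cite{Rip82}. For $k=1,2$ put
\[
R_k(x,y)=x\,y^{100k+1}\,x\,y^{100k+2}\cdots x\,y^{100k+100}\,x .
\]
Define substitutions $\varphi_1,\varphi_2$ on the letters $a_1,a_2$, and a substitution $\psi$ on the letters $b_1,b_2$, by
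\begin{align*}
\varphi_j(a_1)&=R_j(a_1,a_2), & \varphi_j(a_2)&=R_j(a_2,a_1),\\
\psi(b_1)&=R_1(b_1,b_2), & \psi(b_2)&=R_1(b_2,b_1).
\end{align*}
The image of each letter begins and ends with that letter. So these substitutions send freely reduced words to freely reduced words, and they are injective on the free groups $F_a=F(a_1,a_2)$ and $F_b=F(b_1,b_2)$. Let
\begin{align*}
H&=\Grp\langle\, a_1,a_2,b_1,b_2\mid a_ib_j=b_j\varphi_j(a_i),\ \ i,j=1,2\,\rangle,\\
G_0&=\Grp\langle\, H,t\mid b_jt=t\psi(b_j),\ \ j=1,2\,\rangle .
\end{align*}
The group $H$ is an HNN extension of $F_a$ with two stable letters, and it retracts onto $F_b$ by killing the $a_i$. The group $G_0$ is an HNN extension of $H$.

\begin{lemma}\label{lem:sc}
The six relators of $G_0$ satisfy $C'(1/6)$.
\end{lemma}
\begin{proof}
A word $xy^mx$, where $x\neq y$ are generators and $m>100$, occurs in at most one place in the cyclic relators and their inverses. So a piece contains neither such a word nor its inverse. It follows that every piece is shorter than $700$. Every relator is longer than $15000$.
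\end{proof}

Call a positive word over $\{a_1,a_2,b_1,b_2,t\}$ \emph{reduced} if it has no subword $a_ib_j$ and no subword $t\psi(b_j)$.

\begin{lemma}\label{lem:reduced}
Distinct reduced words represent distinct elements of $G_0$.
\end{lemma}
\begin{proof}
A reduced word has the form $h_0th_1\cdots th_n$. Here $h_k=B_kA_k$ with $B_k\in\{b_1,b_2\}^*$ and $A_k\in\{a_1,a_2\}^*$, and for $k\ge1$ no $\psi(b_j)$ is a prefix of $B_k$. Let $h_0'th_1'\cdots th_n'$, with $h_k'=B_k'A_k'$, be a reduced word of the same value; the number $n$ is the same because it is the exponent sum of $t$. We use induction on $n$.

If $n=0$, the retraction gives $B_0=B_0'$. Then $A_0=A_0'$ because $F_a$ embeds in $G_0$.

If $n\ge1$, Britton's lemma \cite[Chapter IV]{LS77} gives $h_nh_n'^{-1}=\psi(g)$ for some freely reduced $g\in F_b$. Applying the retraction, $B_nB_n'^{-1}=\psi(g)$ in $F_b$. The free reduction of the left side is $CC'^{-1}$, where $C$ is a prefix of $B_n$ and $C'$ is a prefix of $B_n'$. The word $\psi(g)$ is already freely reduced. Hence $g=g_1g_2^{-1}$ with $g_1,g_2$ positive, $C=\psi(g_1)$ and $C'=\psi(g_2)$. The condition on prefixes forces $g=1$. Thus $h_n=h_n'$ in $H$, and they are the same word by the case $n=0$. Cancel $th_n$ and apply the induction hypothesis.
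\end{proof}

Let $A$ be the alphabet consisting of $a_1$, $a_2$, and one \emph{digit} $[B]$ for each word $B$ which is a proper prefix of $\psi(b_1)$ or of $\psi(b_2)$. The empty prefix is included. The digit $[B]$ represents $tB\in G_0$. A \emph{block} is a word over $A\cup\{b_1,b_2\}$ in which at most one letter lies outside $A$. The following \emph{moves} on blocks preserve the value in $G_0$:
\begin{align*}
a_i\,b_j&\to b_j\,\varphi_j(a_i),\\
[B]\,b_j&\to b_k\,[\eps] &&\text{if } Bb_j=\psi(b_k),\\
[B]\,b_j&\to [Bb_j] &&\text{if $[Bb_j]$ is a digit.}
\end{align*}
At most one move applies to a given block, and it shifts the letter $b$ to the left or removes it. So every block leads to a unique \emph{terminal} block, that is, a block to which no move applies.

Replacing each $[B]$ by $tB$ turns a terminal block into a reduced word. The block can be recovered from this word. Indeed, its letter $b$, if there is one, either comes first, or is the last letter of the only $B_k$ with $k\geq 1$ which is not a prefix of $\psi(b_1)$ or $\psi(b_2)$. By Lemma \ref{lem:reduced},
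\begin{equation}\label{eq:blocks}
\text{distinct terminal blocks represent distinct elements of } G_0 .
\end{equation}

\subsection{The monoid}

\begin{construction}\label{con:S}
Let $\hat A=\{\hat z\mid z\in A\}$ be a copy of $A$, and write $\hat W$ for the copy of a word $W\in A^*$. The monoid $S$ has the generators $X=A\cup\hat A\cup\{c_1,c_2,d\}$ and the defining relations
\begin{align*}
d\,\hat z&=z\,d &&\text{for each } z\in A,\\
z\,c_j&=c_k\,\hat W &&\text{for each move } z\,b_j\to b_k\,W,\\
z\,c_j&=z'\,d &&\text{for each move } z\,b_j\to z' \text{ with } z'\in A .
\end{align*}
\end{construction}

In the co-presented group $G$ we have $\hat z=d^{-1}zd$. If we put $b_j=c_jd^{-1}$, the remaining relations say exactly that the two sides of each move are equal. With $t=[\eps]$, the moves of the third kind express each digit $[B]$ as $tB$, and the other moves become the relations of $G_0$. Hence
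\[
G\cong G_0*\langle d\rangle,
\]
which is a $C'(1/6)$ group by Lemma \ref{lem:sc}.

\begin{proposition}\label{prop:embed}
The monoid $S$ embeds in $G$ and has rational word problem.
\end{proposition}
\begin{proof}
Every $U\in X^*$ has a unique factorization $U=U_1\cdots U_nV_0$ in which $V_0\in A^*$, no factor other than $U_1$ begins with a letter of $\hat A$, and each $U_k$ is of one of two types:
\begin{enumerate}[(I)]
\item $U_k=Vc\hat W$, where $V,W\in A^*$ and $c\in\{c_1,c_2,d\}$;
\item $U_k=V\hat W$, where $V,W\in A^*$ and $W\ne\eps$.
\end{enumerate}
In type (II) we have $V\ne\eps$ unless $k=1$. Define $\nu(U)$ by keeping $V_0$ and replacing the other factors as follows. A factor of type (I) is replaced by $Md$, where $M=VW$ if $c=d$, and $M$ is the terminal block obtained from $Vb_jW$ if $c=c_j$. A factor of type (II) is replaced by $Vd^{-1}Wd$. The words $U$ and $\nu(U)$ have the same value in $G$.

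The word $\nu(U)$ consists of terminal blocks separated by letters $d^{\pm1}$. A block which lies between two such letters of opposite signs is non-empty, so it is non-trivial in $G_0$ by \eqref{eq:blocks}. The normal form theorem for $G_0*\langle d\rangle$, together with \eqref{eq:blocks}, gives
\begin{equation}\label{eq:nu1}
U=_GU'\ \Longrightarrow\ \nu(U)=\nu(U').
\end{equation}

Conversely, cutting $\nu(U)$ after each letter $d$ recovers $V_0$ and the images of the factors $U_k$. An image which contains $d^{-1}$ comes from a factor of type (II) and determines that factor. Consider an image $Md$ of a factor of type (I). Each move on a block $Vb_jW$ is matched by a defining relation applied to $Vc_j\hat W$, and also $d\hat W=_SWd$. Hence $U_k=_SMd$ if $M\in A^*$, and $U_k=_SV'c_l\hat W'$ if $M=V'b_lW'$. So $\nu(U)$ determines the value of $U$ in $S$:
\begin{equation}\label{eq:nu2}
\nu(U)=\nu(U')\ \Longrightarrow\ U=_SU'.
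\end{equation}

By \eqref{eq:nu1} and \eqref{eq:nu2}, $S$ embeds in $G$ and its word problem is the relation $\nu^{-1}\circ\nu$. Finally, $\nu$ is the composition of two finite transducers. The first reads from left to right and replaces the maximal subwords $c_j\hat W$ and $d\hat W$ by $b_jWd$ and $Wd$, and each remaining maximal non-empty subword $\hat W$ by $d^{-1}Wd$. The second reads from right to left and performs the moves, holding the travelling letter $b$ in its state. Thus $\nu$ is rational, and so is $\nu^{-1}\circ\nu$.
\end{proof}

The next lemma says that the digits form a counter. This is the numeration of Dumont and Thomas \cite{DT89} associated with $\psi$.

\begin{lemma}\label{lem:counter}
If $B$ is a proper prefix of $\psi^n(b_1)$, then $t^nB$ is equal in $G_0$ to a product of $n$ digits.
\end{lemma}
\begin{proof}
For $n=0$ we have $B=\eps$. For $n\ge1$ write $B=\psi(B')B''$, where $B'$ is a proper prefix of $\psi^{n-1}(b_1)$ and $B''$ is a proper prefix of some $\psi(b_j)$. Then $t^nB=t^{n-1}B'\cdot tB''=t^{n-1}B'\,[B'']$, and we finish by induction.
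\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
It remains to show that $S$ is not automatic. Fix $n\geq1$. The word $\psi^n(b_1)$ has more than $n$ letters; let $b_{j_1},\dots,b_{j_n}$ be the first $n$ of them. For $0\le k\le n$ consider the element
\[
s_k=t^n\,a_1\,b_{j_1}\cdots b_{j_k}
 =t^n\,b_{j_1}\cdots b_{j_k}\cdot(\varphi_{j_k}\circ\cdots\circ\varphi_{j_1})(a_1)
\]
of $G_0$. By Lemma \ref{lem:counter}, $s_k$ is represented by a word over $A$ of length at least $2^k$. In particular $s_k\in S$. No defining relation of $S$ applies to a word over $A$, so this is the only word over $X$ which represents $s_k$. Therefore $|s_n|_X\ge2^n$.

On the other hand, $s_{k-1}c_{j_k}=s_kd$ holds in $G$, and hence in $S$. So $\dist(s_{k-1},s_k)\le2$. Since $s_0=[\eps]^na_1$, we get $\dist(1,s_n)\le3n+1$. As $n$ is arbitrary and $S$ is cancellative, Lemma \ref{lem:length} shows that $S$ is not automatic.
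\end{proof}

\section{Undecidability of Automaticity}\label{sec:undec}

In this section we prove part (3) of Theorem \ref{thm:main}. We attach a monoid to a Turing machine so that each step of the machine is a short path in the undirected Cayley graph. An accepting computation closes up into a route along which a power of one letter is doubled.

Let $\M$ be a deterministic Turing machine with a tape which is infinite to the right. It has a tape alphabet $\Gamma$ with blank $\square$, an initial state $q_0$, and two halting states $q_+$ (accept) and $q_-$ (reject). Following Post \cite{Pos47}, we write a configuration as a word $\lm\,\alpha q\beta\,\rmk$ with $\alpha,\beta\in\Gamma^*$. The steps of $\M$ are then rules of the forms
\[
qy\to y'q',\qquad zqy\to q'zy',\qquad q\,\rmk\to q\,\square\,\rmk ,
\]
where $y,y',z\in\Gamma$ and $q$ is not a halting state. At most one of these rules applies to a configuration, and none of them shortens it. We add the \emph{erasing rules} $yq_+\to q_+$ and $q_+y\to q_+$ for $y\in\Gamma$.

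\begin{construction}\label{con:SM}
Let $T=\Gamma\cup\{\lm,\rmk,a\}$, where $a$ is a new letter. Let $Q$ consist of the states of $\M$, a new letter $p_\rho$ for each rule $\rho$, and one more new letter $p_*$. We call the elements of $Q$ \emph{state letters}. Form the following finite list of triples $(U_i,p_i,\varphi_i)$, in which $\varphi_i$ is an injective endomorphism of $T^*$:
\begin{enumerate}
\item the triples $(U,p_\rho,\mathrm{id})$ and $(V,p_\rho,\mathrm{id})$ for each rule $\rho\colon U\to V$;
\item the triple $(\lm\, q_+\rmk,\ p_*,\ \mathrm{id})$;
\item the triple $(\lm\, q_0\,\rmk,\ p_*,\ \varphi_0)$, which has index $0$, where $\varphi_0(a)=aa$ and $\varphi_0$ fixes the other letters.
\end{enumerate}
The monoid $S_\M$ is generated by $T\cup Q$ and by letters $c_i$, $d_i$, $e_{y,i}$, for all $i$ and all $y\in T$. Its defining relations are
\[
c_i\,e_{y,i}=y\,c_i,\qquad d_i\,e_{y,i}=\varphi_i(y)\,d_i,\qquad U_i\,c_i=p_i\,d_i .
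\]
\end{construction}

Each $U_i$ contains exactly one state letter, which is a state of $\M$, and it does not contain $a$. In $U_i$ the letter $\lm$ can only come first and the letter $\rmk$ can only come last. Multiplying the third relation on the right by letters $e_{y,i}$ gives
\begin{equation}\label{eq:step}
U_i\,B\,c_i=p_i\,\varphi_i(B)\,d_i\quad\text{in $S_\M$, for all } B\in T^* .
\end{equation}

\begin{lemma}\label{lem:SM}
The monoid $S_\M$ is cancellative and has rational word problem.
\end{lemma}
\begin{proof}
Read the first two defining relations and all the equalities \eqref{eq:step} from left to right, as a rewriting system. Every rewriting lowers the total number of letters $c$ and $e$, so the system terminates. If two left sides of \eqref{eq:step} overlap, then they end at the same letter $c_i$. They then coincide, because the state letter of $U_i$ must be the last state letter before $c_i$. The only other overlaps are the words $U_iBc_ie_{y,i}$, and both reductions of such a word lead to $p_i\varphi_i(By)d_i$. So every word $W$ is equal to a unique irreducible word $\nu(W)$.

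To compute $\nu(W)$, first apply the rules of the first two kinds, in one pass from left to right. Then treat separately each maximal subword which lies in $(T\cup Q)^*c_i$ for some $i$. If it belongs to the regular set $(T\cup Q)^*U_iT^*c_i$, apply \eqref{eq:step} once, and otherwise copy it. The result is irreducible. Both stages are rational, so $\nu$ and the word problem $\nu^{-1}\circ\nu$ are rational.

For cancellation, fix a generator $x$ and let $W$ be irreducible. We show that $W$ can be recovered from $\nu(xW)$, and also from $\nu(Wx)$.

\emph{Left multiplication.} If $x$ is a letter $e$, then $xW$ is irreducible. If $x$ is $c_i$ or $d_i$, write $W=e_{y_1,i}\cdots e_{y_m,i}W'$ with $m$ maximal, and put $B=y_1\cdots y_m$. Then $\nu(xW)$ is $Bc_iW'$ or $\varphi_i(B)d_iW'$ respectively, and this determines $W$. If $x\in T\cup Q$, then either $xW$ is irreducible, or $xW=U_iBc_iW'$ and $\nu(xW)=p_i\varphi_i(B)d_iW'$. In the second case the first letter is not $x$, since $p_i$ does not occur in $U_i$. So we can tell the two cases apart, and in each of them $W$ is determined.

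\emph{Right multiplication.} If $x\in T\cup Q$ or $x=d_i$, then $Wx$ is irreducible. If $x=c_i$, then either $Wc_i$ is irreducible, or $W=W'U_iB$ and $\nu(Wx)=W'p_i\varphi_i(B)d_i$. The last letter tells these cases apart, and in each of them $W$ is determined. If $x=e_{y,i}$, there are four cases:
\begin{enumerate}
\item $W$ does not end with $c_i$ or $d_i$, and $\nu(Wx)=Wx$.
\item $W=W'd_i$, and $\nu(Wx)=W'\varphi_i(y)d_i$.
\item $W=W'c_i$ and $W'yc_i$ is irreducible, so that $\nu(Wx)=W'yc_i$.
\item $W=W'c_i$ and $W'y=W''U_iB$ with $B\in T^*$. Since $W$ is irreducible we have $B=\eps$, and $\nu(Wx)=W''p_id_i$.
\end{enumerate}
The last two letters of $\nu(Wx)$ tell the four cases apart, and again $W$ is determined in each.
\end{proof}

\begin{lemma}\label{lem:accept}
If $\M$ accepts the empty input, then $S_\M$ is not automatic.
\end{lemma}
\begin{proof}
By \eqref{eq:step}, for all $B',B\in T^*$ the elements $B'U_iB$ and $B'p_i\varphi_i(B)$ are at distance at most $2$. So an application of a rule moves us a distance of at most $4$. The accepting computation, followed by erasing, leads from $\lm\, q_0\,\rmk$ to $\lm\, q_+\rmk$. Hence there is a constant $N$ such that, for all $n$,
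\[
\dist(\lm\, q_0\,\rmk\,a^n,\ p_*a^n)\le N,\qquad \dist(\lm\, q_0\,\rmk\,a^n,\ p_*a^{2n})\le2 .
\]
The second inequality comes from the triple of index $0$. It follows that $\dist(1,p_*a^{2^k})\le2+k(N+2)$. No defining relation applies to the word $p_*a^{2^k}$, so this element has length $2^k+1$. Now apply Lemmas \ref{lem:length} and \ref{lem:SM}.
\end{proof}

\begin{lemma}\label{lem:reject}
If $\M$ rejects the empty input, then $S_\M$ is automatic.
\end{lemma}
\begin{proof}
Let $\Cf$ be the set of configurations from which $\M$ reaches the last configuration of the rejecting computation. It is finite, because the steps of $\M$ do not shorten configurations. It contains $\lm\, q_0\,\rmk$, and none of its members contains $q_+$. It is closed under applying rules backwards and, by determinism, under applying them forwards.

Let $\Ob$ consist of $\Cf$ and of the words obtained from members of $\Cf$ by replacing a side of a rule $\rho$ with $p_\rho$. Then $\Ob$ is finite, and it is closed under the replacements $U_i\leftrightarrow p_i$ with $i\ne0$. A word of $\Ob$ has exactly one state letter and contains neither $a$ nor $p_*$. It ends with $\rmk$ or with its state letter.

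Call an occurrence of a state letter in a word \emph{active} if it lies in a subword which belongs to $\Ob$. Call an occurrence of $a$ \emph{heavy} if the nearest letter to its left which is not in $T$ is an active state letter. Let $\omega(W)$ be the length of $W$ plus its number of heavy letters. We claim that
\begin{equation}\label{eq:omega}
|\omega(\nu(Wx))-\omega(W)|\ \text{ is bounded}
\end{equation}
over all irreducible words $W$ and all generators $x$.

By the proof of Lemma \ref{lem:SM}, $\nu(Wx)$ is obtained from $W$ in at most two stages. First, one or two letters are added at the end of $W$, or just before a final $c_i$ or $d_i$. This changes the status of no old letter $a$. Indeed, it may complete a subword from $\Ob$, but then no old $a$ follows the state letter of that subword. So $\omega$ changes by at most $4$.

Second, there may be one rewriting $W'U_iBc_i\to W'p_i\varphi_i(B)d_i$. A subword from $\Ob$ whose state letter lies in $W'$ cannot extend beyond $W'$, either before or after the rewriting. This is because it has only one state letter, and the part of $U_i$ before its state letter does not contain $\rmk$. So the status of the letters in $W'$ is unchanged. For the letters in $B$ there are two cases.

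Suppose that $i\ne0$. If the state letter of $U_i$ is active, then it lies in a subword from $\Cf$. That subword begins with $\lm$ and ends with $\rmk$, so it contains all of $U_i$. By the closure property of $\Ob$, the letter $p_i$ is active after the rewriting. Conversely, if $p_i$ is active, then the same property shows that the state letter of $U_i$ was active. Since $\varphi_i$ is the identity, the number of heavy letters does not change.

Suppose that $i=0$. Then $U_0\in\Ob$, so every $a$ in $B$ is heavy. The letter $p_*$ is never active, so no $a$ in $\varphi_0(B)$ is heavy. Thus each heavy $a$ in $B$ is replaced by two letters which are not heavy.

In both cases the rewriting changes $\omega$ by less than $|U_i|$. This proves \eqref{eq:omega}.

Add a letter $\mathbf 1$ which represents the identity, and let $\sigma$ be the map which inserts $\mathbf 1$ after every heavy $a$. As $\Ob$ is finite, $\sigma$ is rational. The image $L$ under $\sigma$ of the irreducible words is therefore a regular language of unique representatives. Its right multiplier for a generator $x$ of Construction \ref{con:SM} consists of the pairs $\bigl(\sigma(W),\sigma(\nu(Wx))\bigr)$ with $W$ irreducible, so it is rational. Since $|\sigma(W)|=\omega(W)$, it has bounded length difference by \eqref{eq:omega}, and it is synchronous by Lemma \ref{lem:FS}. The multipliers for $\eps$ and $\mathbf 1$ are the diagonal of $L$. Hence $L$ is an automatic structure.
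\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The presentation of $S_\M$ is computable from $\M$. By Lemma \ref{lem:SM} it always defines a cancellative monoid with rational word problem. By Lemmas \ref{lem:accept} and \ref{lem:reject}, an algorithm for automaticity would give a recursive set of machines which contains all those that reject the empty input and none of those that accept it. These two sets are recursively inseparable, so there is no such algorithm.
\end{proof}

\end{document}
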